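\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Local masses of Toda systems]{A short proof of the classification of local masses for $B_2$ and $G_2$ Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35J47}
\keywords{Toda system, blowup solutions, local mass, holonomy, Pohozaev identity, a priori estimate}

\begin{abstract}
We give a short and self-contained proof of the theorem of Lin and Zhang that the local mass of blowup solutions of the $B_2$ Toda system takes one of seven values. The main tool is an inequality for a single solution, which bounds the distance from its energy in a disk to the even integers. No limit of solutions is taken and no asymptotic behavior is needed. The same argument gives the complete list for $G_2$ and the a priori estimates for both systems on Riemann surfaces.
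\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a positive function on a planar domain. By the work of Brezis-Merle \cite{bm} and Li-Shafrir \cite{ls}, if solutions of the Liouville equation
\begin{equation}\label{liou}
\Delta u+2he^u=0
\end{equation}
blow up with bounded energy, then $he^u$ deposits a multiple of $4\pi$ at each blowup point. A priori estimates and degree theory for mean field equations start from this fact. Toda systems, which arise from holomorphic curves and from non-abelian Chern-Simons models, are obtained by replacing the number $2$ in (\ref{liou}) by a Cartan matrix. This article concerns the matrices
$$A=(a_{ij})=\left(\begin{array}{cc} 2&-1\\ -m&2\end{array}\right),\qquad m=2\ \mbox{ for } B_2,\qquad m=3\ \mbox{ for } G_2. $$

Write $B(p,r)$ for the disk in $\mathbb R^2$ with center $p$ and radius $r$. Let $u^k=(u_1^k,u_2^k)$ be classical solutions of
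\begin{equation}\label{toda}
\Delta u_i^k+\sum_{j=1}^2a_{ij}h_j^ke^{u_j^k}=0\quad \mbox{in } B(0,1),\quad i=1,2,
\end{equation}
whose coefficients satisfy
\begin{equation}\label{ah}
\frac 1C\le h_i^k\le C,\qquad \|h_i^k\|_{C^1(B(0,1))}\le C.
\end{equation}
We assume that the origin is a blowup point, and that the boundary oscillation and the energy are bounded:
\begin{equation}\label{au}
\left\{\begin{array}{l}
\max_iu_i^k(p_k)\to\infty\quad \mbox{for some } p_k\to 0,\\[4pt]
|u_i^k(x)-u_i^k(y)|\le C\quad \mbox{for } x,y\in\partial B(0,1),\quad i=1,2,\\[4pt]
\int_{B(0,1)}h_i^ke^{u_i^k}\le C,\quad i=1,2.
\end{array}\right.
\end{equation}
Along a subsequence the measures $h_i^ke^{u_i^k}dx$ converge weakly to measures $\mu_i$, and the local masses are
\begin{equation}\label{mass}
\sigma_i=\lim_{\delta\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B(0,\delta)}h_i^ke^{u_i^k}=\frac{\mu_i(\{0\})}{2\pi},\quad i=1,2.
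\end{equation}
Here $\delta$ avoids the at most countably many radii of circles charged by $\mu_1+\mu_2$.

Our purpose is to give a simple proof of the main theorem of Lin-Zhang \cite{lz}:

\begin{thm}\label{b2}
Let $m=2$ and assume (\ref{toda}), (\ref{ah}) and (\ref{au}). Then $(\sigma_1,\sigma_2)$ belongs to the set
$$\{(2,0),\ (0,2),\ (4,2),\ (2,6),\ (4,8),\ (6,6),\ (6,8)\}. $$
\end{thm}

In \cite{lz} it is also assumed that $h_i^k$ is bounded in $C^2$ and that there is no blowup point other than the origin. We use neither assumption.

Theorem \ref{b2} leads to an a priori estimate. Let $(M,g)$ be a compact Riemann surface of area $1$, let $h_1,h_2$ be positive smooth functions on $M$, and consider
\begin{equation}\label{toda-m}
\Delta_gu_i+\sum_{j=1}^2a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV_g}-1\Big)=0,\qquad \int_Mu_i\,dV_g=0,\quad i=1,2.
\end{equation}

\begin{thm}\label{pri-b2}
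Let $m=2$ and $\rho_1,\rho_2\in(0,\infty)\setminus4\pi\mathbb Z$. Then there is a constant $C$ such that $|u_1|+|u_2|\le C$ for all $H^1$ solutions of (\ref{toda-m}).
\end{thm}

The same proofs apply to $G_2$.

\begin{thm}\label{g2}
Let $m=3$ and assume (\ref{toda}), (\ref{ah}) and (\ref{au}). Then $(\sigma_1,\sigma_2)$ is one of
\begin{gather*}
(0,2),\ (2,0),\ (2,8),\ (4,2),\ (4,12),\ (8,8),\\
(8,18),\ (10,12),\ (10,20),\ (12,18),\ (12,20).
\end{gather*}
\end{thm}

\begin{thm}\label{pri-g2}
Theorem \ref{pri-b2} also holds for $m=3$.
\end{thm}

These two theorems were proved in \cite{lz} under an upper bound on the energy, which was removed by Lin-Wei-Yang-Zhang \cite{lwyz}. Thus what we contribute is the proof and not the lists.

The argument of \cite{lz} selects bubbling disks as in \cite{lwz}, follows the fast or slow decay of each component from scale to scale, and combines the disks into groups. It relies on the classification of entire solutions \cite{lwy} and on Eremenko's theorem on spherical metrics with three conic points \cite{erem}. The more general results in \cite{lwyz} and in Lin-Yang-Zhong \cite{lyz} also rest on an analysis of bubbling disks. Two recent papers work instead on one circle that surrounds all the bubbles. Nie \cite{nie} uses $W$-invariants to treat every simple Lie algebra, but only with constant $h_i^k$. The work closest to ours is that of Lee-Li-Wei-Yang-Zhang \cite[Lemma 2.1]{llwyz}, who restrict the local masses of the singular $SU(3)$ system by combining the holonomy of a unitary connection with the Pohozaev identity. We use the same two constraints. In both \cite{nie} and \cite{llwyz} one must first find the asymptotic behavior of $e^{u_i^k}$ and $\nabla u_i^k$ on the circle, by Brezis-Merle type estimates and elliptic regularity. The present proof removes that step as well.

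We now outline the proof. First, for any one solution, the distance from $\int_{B(0,r)}h_ie^{u_i}$ to $4\pi\mathbb Z$ is controlled by the lengths $\int_{\partial B(0,r)}e^{u_j/2}$ and by an error due to the oscillation of $h_j$ (Proposition \ref{key}). No derivative of $u$ appears in this bound, because the part of the connection that contains $\nabla u$ is diagonal and can be integrated exactly. The Cauchy-Schwarz inequality provides a circle with small lengths, so $\sigma_1$ and $\sigma_2$ are even. Second, the Pohozaev identity is derived in a form that involves only the measures $h_i^ke^{u_i^k}dx$. Third, Green's formula excludes $(0,0)$. For $B_2$ it then remains to write $10$ as a sum of two squares.

The individual devices are classical. The zero curvature form of the Toda system goes back to Leznov-Saveliev \cite{lez}, and its holonomy was used for entire solutions by Jost-Wang \cite{jw} and Jost-Lin-Wang \cite{jlw}. Holonomy is bounded by curvature through the usual radial gauge, and the circle is chosen by the length-area principle. The second step is the symmetrization method, used for the $SU(3)$ system by Ohtsuka-Suzuki \cite{os}, and the third uses Schoen's choice of a weighted maximum point. The passage from local masses to a priori estimates follows the idea of Battaglia-Mancini \cite{batm}.

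The article is organized as follows. Section two collects three tools. Theorem \ref{b2} is proved in section three, Theorem \ref{g2} in section four, and the a priori estimates in section five. The appendix contains the proof of Proposition \ref{key}.

\section{Preliminary discussions}

In this section $m$ is $2$ or $3$. We set $f_i^k=h_i^ke^{u_i^k}$. Dividing $h_i^k$ by $h_i^k(0)$ and adding $\log h_i^k(0)$ to $u_i^k$, we may assume $h_i^k(0)=1$. The bounds denoted by $C$ and $O(\cdot)$ are independent of $k$.

The first tool is an annulus with little energy. By (\ref{mass}) and a diagonal argument, along a subsequence there are $\delta_k\to0$ such that the integrals of $f_i^k$ over $B(0,\delta_k)$ and over $B(0,\sqrt{\delta_k})$ both tend to $2\pi\sigma_i$. Hence
\begin{equation}\label{radii}
\int_{B(0,\delta_k)}f_i^k\to2\pi\sigma_i,\qquad \int_{\Omega_k}f_i^k\to0,\qquad \Omega_k:=B(0,\sqrt{\delta_k})\setminus B(0,\delta_k).
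\end{equation}

The second tool is Green's formula. The function $u_i^k$ is the sum of the Green potential of $\sum_ja_{ij}f_j^k$ in $B(0,1)$ and a harmonic function with bounded oscillation. For $|x|\le\frac12$ the gradients of this harmonic function, of the regular part of the Green's function, and of $\log h_i^k$ are uniformly bounded. Since the energy is bounded,
\begin{equation}\label{green}
\nabla\log f_i^k(x)=-\frac1{2\pi}\sum_ja_{ij}\int_{B(0,1)}\frac{x-y}{|x-y|^2}f_j^k(y)\,dy+O(1),\qquad |x|\le\tfrac12.
\end{equation}
The bound on the boundary oscillation is used only to obtain (\ref{green}).

The third tool concerns a single solution. It is proved in the appendix by solving one linear ordinary differential equation.

\begin{prop}\label{key}
Let $u_1,u_2\in C^2(B(0,1))$ satisfy $\Delta u_i+\sum_ja_{ij}h_je^{u_j}=0$, and let $\sigma_i(r)=\frac1{2\pi}\int_{B(0,r)}h_ie^{u_i}$. Then for $0<r<1$ and $i=1,2$,
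\begin{equation}\label{key-e}
\dist(\sigma_i(r),2\mathbb Z)\le C\sum_{j=1}^2\Big(\int_{B(0,r)}|1-h_j|e^{u_j}\,dx+\int_{\partial B(0,r)}e^{u_j/2}\,dS\Big),
\end{equation}
where $C$ is an absolute constant.
\end{prop}

\section{Proof of Theorem \ref{b2}}

The first three steps hold for both $m=2$ and $m=3$.

\medskip

\noindent{\bf Step one: $\sigma_1$ and $\sigma_2$ are even integers.}

By averaging, the Cauchy-Schwarz inequality and (\ref{radii}), for large $k$ there is $r_k\in[\delta_k,2\delta_k]$ such that
$$\sum_j\int_{\partial B(0,r_k)}e^{u_j^k/2}\,dS\le\frac1{\delta_k}\sum_j\int_{\delta_k\le|x|\le2\delta_k}e^{u_j^k/2}\,dx\le C\sum_j\Big(\int_{\Omega_k}f_j^k\Big)^{1/2}\to0. $$
Also $|1-h_j^k|\le C\delta_k$ in $B(0,r_k)$. So the right hand side of (\ref{key-e}), for $u^k$ and $r=r_k$, tends to $0$. Since $\frac1{2\pi}\int_{B(0,r_k)}f_i^k\to\sigma_i$ by (\ref{radii}), we get $\sigma_i\in2\mathbb Z$.

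\medskip

\noindent{\bf Step two: the Pohozaev identity.}

Let $d_1=m$ and $d_2=1$, so that $(d_ia_{ij})$ is symmetric. We claim that
\begin{equation}\label{poho}
\sum_{i,j}d_ia_{ij}\sigma_i\sigma_j=4\sum_id_i\sigma_i .
\end{equation}
Fix $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$, and let $\xi_k(x)=\chi(x/\delta_k)\,x$. Then $|\xi_k|\le C\delta_k$ and $|\nabla\xi_k|\le C$. Insert (\ref{green}) into
$$\int f_i^k\dv\xi_k=-\int f_i^k\,\xi_k\cdot\nabla\log f_i^k,$$
multiply by $d_i$ and sum over $i$. Symmetrizing the double integral in $(i,x)$ and $(j,y)$ gives
\begin{equation}\label{sym}
\sum_id_i\int f_i^k\dv\xi_k=\frac1{4\pi}\sum_{i,j}d_ia_{ij}\iint\Phi_k(x,y)f_i^k(x)f_j^k(y)\,dxdy+O(\delta_k),
\end{equation}
where $x$ and $y$ range over $B(0,1)$ and
$$\Phi_k(x,y)=\frac{(\xi_k(x)-\xi_k(y))\cdot(x-y)}{|x-y|^2}. $$
The kernel $\Phi_k$ is uniformly bounded. It equals $1$ if both points are in $B(0,\delta_k)$, and it is $O(\sqrt{\delta_k})$ if one of them is outside $B(0,\sqrt{\delta_k})$. In all other cases one of the points is in $\Omega_k$. By (\ref{radii}) the double integral therefore tends to $4\pi^2\sigma_i\sigma_j$. Similarly $\dv\xi_k$ is bounded, equals $2$ in $B(0,\delta_k)$ and vanishes outside $B(0,2\delta_k)$, so $\int f_i^k\dv\xi_k\to4\pi\sigma_i$. Thus (\ref{poho}) is the limit of (\ref{sym}).

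\medskip

\noindent{\bf Step three: $(\sigma_1,\sigma_2)\ne(0,0)$.}

Fix $\delta\in(0,\frac12)$. Let $(i_k,x_k)$ maximize $(\delta-|x|)^2f_i^k(x)$ over $i=1,2$ and $|x|\le\delta$, and let $\epsilon_k=f_{i_k}^k(x_k)^{-1/2}$. The maximum tends to infinity because $0$ is a blowup point, so $4\epsilon_k\le\delta-|x_k|$ for large $k$. On $B(x_k,2\epsilon_k)$ we then have $\delta-|x|\ge\frac12(\delta-|x_k|)$, and hence $f_1^k,f_2^k\le4\epsilon_k^{-2}$. Splitting the integral in (\ref{green}) at $|x-y|=\epsilon_k$, and using the energy bound for the outer part, we find
$$|\nabla\log f_{i_k}^k|\le C/\epsilon_k\quad\mbox{in } B(x_k,\epsilon_k), $$
with $C$ independent of $\delta$. So $f_{i_k}^k\ge e^{-C}\epsilon_k^{-2}$ in this disk, and $\int_{B(0,\delta)}(f_1^k+f_2^k)\ge\pi e^{-C}$. Letting $k\to\infty$ and then $\delta\to0$ gives $\sigma_1+\sigma_2>0$.

\medskip

\noindent{\bf Step four: the list.}

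For $m=2$, (\ref{poho}) reads $2\sigma_1^2-2\sigma_1\sigma_2+\sigma_2^2=4\sigma_1+2\sigma_2$, that is,
$$(\sigma_1-3)^2+(\sigma_2-\sigma_1-1)^2=10. $$
By step one, $(\sigma_1-3,\sigma_2-\sigma_1-1)$ is one of the eight pairs $(\pm3,\pm1)$, $(\pm1,\pm3)$. Hence $(\sigma_1,\sigma_2)$ is one of
$$(0,0),\ (0,2),\ (2,0),\ (2,6),\ (4,2),\ (4,8),\ (6,6),\ (6,8). $$
Step three excludes the first pair, and Theorem \ref{b2} follows. $\Box$

\section{The $G_2$ Toda system}

For $m=3$, (\ref{poho}) reads $3\sigma_1^2-3\sigma_1\sigma_2+\sigma_2^2=6\sigma_1+2\sigma_2$. By step one, $\sigma_i=2n_i$ with $n_i\in\mathbb Z$, and the identity becomes
$$3(n_1-3)^2+(\sigma_2-3n_1-1)^2=28. $$
Since $28=3+25=12+16=27+1$ are the only such decompositions, the solutions are
$$\begin{array}{c|cccccc}
\sigma_1&0&2&4&8&10&12\\ \hline
\sigma_2&1\pm1&4\pm4&7\pm5&13\pm5&16\pm4&19\pm1
\end{array}$$
Step three excludes $(0,0)$, and the other eleven pairs are those of Theorem \ref{g2}. $\Box$

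\section{Proof of Theorem \ref{pri-b2} and Theorem \ref{pri-g2}}

Solutions in $H^1$ are smooth, by the Moser-Trudinger inequality and elliptic regularity. Suppose that $u^k$ solves (\ref{toda-m}) and $\|u^k\|_{L^\infty}\to\infty$. Let
$$c_i^k=-\log\int_Mh_ie^{u_i^k}dV_g,\qquad F_i^k=\rho_ih_ie^{u_i^k+c_i^k}. $$
Then $\int_MF_i^kdV_g=\rho_i$ and, with $G$ the Green's function of $M$,
\begin{equation}\label{green-m}
u_i^k(x)=\sum_ja_{ij}\int_MG(x,y)F_j^k(y)\,dV_g(y).
\end{equation}
It follows that $\max_i\max_MF_i^k\to\infty$. Along a subsequence, points where this maximum is attained converge to some $p$, and $F_i^kdV_g$ converges weakly to a measure $\mu_i$.

Near any $q\in M$ take coordinates centered at $q$ in which $g=e^\psi|dx|^2$ on a neighborhood of $\overline{B(0,1)}$. Fix a smooth $\phi$ with $\Delta\phi=e^\psi$ there, and set
$$b_i=\sum_ja_{ij}\rho_j,\qquad \hat u_i^k=u_i^k+c_i^k-b_i\phi,\qquad \hat h_i=\rho_ih_ie^{\psi+b_i\phi}. $$
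Then $\hat u^k$ solves (\ref{toda}) with coefficients $\hat h_i$, and $f_i^k=\hat h_ie^{\hat u_i^k}$ satisfies $f_i^kdx=F_i^kdV_g$. Formula (\ref{green}) follows by differentiating (\ref{green-m}), so the steps of section three apply. By step one, $\mu_i(\{q\})\in4\pi\mathbb Z$ for every $q$. In particular the set $S$ of atoms of $\mu_1+\mu_2$ is finite. By step three, $S$ contains every blowup point of every subsequence. Thus $p\in S$, and $F_1^k,F_2^k$ are locally uniformly bounded in $M\setminus S$. By (\ref{green-m}), so are $u_1^k,u_2^k$.

Let $(\sigma_1,\sigma_2)\neq(0,0)$ be the local masses at $p$. Writing (\ref{poho}) as $\sum_id_i\sigma_i(\sum_ja_{ij}\sigma_j-4)=0$, we find an index $i$ with $\sum_ja_{ij}\sigma_j\ge4$. In the coordinates at $p$, let $\bar u^k(r)$ be the average of $\hat u_i^k$ over $\partial B(0,r)$. Fix $\delta$ so small that $\{0<|x|\le\delta\}$ misses $S$ and has $(\mu_1+\mu_2)$-measure less than $1$. For each $s\in(0,\delta)$ and all large $k$,
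$$r\frac{d}{dr}\bar u^k(r)=-\frac1{2\pi}\sum_ja_{ij}\int_{B(0,r)}f_j^k\le-3,\qquad s\le r\le\delta. $$
Since $\bar u^k(\delta)=c_i^k+O(1)$, we get $\bar u^k(r)\ge c_i^k-3\log r-C$ on $[s,\delta]$. Jensen's inequality gives
$$\rho_i\ge\frac1C\int_s^\delta e^{\bar u^k(r)}r\,dr\ge\frac1{C'}\,e^{c_i^k}\Big(\frac1s-\frac1\delta\Big), $$
with constants independent of $s$ and $k$. Letting $k\to\infty$ and then $s\to0$ shows that $c_i^k\to-\infty$. Hence $F_i^k\to0$ locally uniformly in $M\setminus S$, and $\rho_i=\mu_i(S)\in4\pi\mathbb Z$. This contradiction proves both theorems. $\Box$

\section{Appendix: Proof of Proposition \ref{key}}

We write $\ii=\sqrt{-1}$. For matrices, $*$ is the conjugate transpose, $\|\cdot\|$ is the operator norm, and $e_{pq}$ are the matrix units.

\medskip

\noindent{\bf Step one: the system in matrix form.}

For $m=2$ take the $4\times4$ matrices
\begin{align*}
E_1&=e_{12}+e_{34}, & H_1&=\diag(1,-1,1,-1),\\
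E_2&=e_{23}, & H_2&=\diag(0,1,-1,0),
\end{align*}
and for $m=3$ take the $7\times7$ matrices
\begin{align*}
E_1&=e_{12}+\sqrt2\,e_{34}+\sqrt2\,e_{45}+e_{67}, & H_1&=\diag(1,-1,2,0,-2,1,-1),\\
E_2&=e_{23}+e_{56}, & H_2&=\diag(0,1,-1,0,1,-1,0).
\end{align*}
In both cases $[H_j,E_i]=a_{ij}E_i$ and $[E_i,E_j^*]=\delta_{ij}H_j$. In polar coordinates $(r,\theta)$, with $(a^{jl})=A^{-1}$, define
$$D=\frac12\sum_{j,l}a^{jl}u_lH_j,\qquad N=\frac{e^{\ii\theta}}2\sum_je^{u_j/2}E_j,\qquad X=N-N^*,\qquad Y=N+N^*. $$
The matrix $D$ is real and diagonal, and
\begin{equation}\label{lap}
\Delta D=-\frac12\sum_jh_je^{u_j}H_j,\qquad [X,Y]=2[N,N^*]=\frac12\sum_je^{u_j}H_j.
\end{equation}
From $[D,E_i]=\frac12u_iE_i$ we get $N_r=[D_r,N]$ and $N_\theta=[D_\theta,N]+\ii N$, where the subscripts $r,\theta$ denote derivatives. Hence $Y_r=[D_r,X]$ and $X_\theta=[D_\theta,Y]+\ii Y$. The skew-Hermitian matrices
$$P=X+\frac{\ii}{r}D_\theta,\qquad Q=\ii r(Y-D_r) $$
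therefore satisfy
\begin{align*}
P_\theta&=[D_\theta,Y]+\ii Y+\frac{\ii}rD_{\theta\theta},\\
Q_r&=\ii Y+\ii r[D_r,X]-\ii(rD_r)_r,\\
[P,Q]&=\ii r[X,Y]+\ii r[D_r,X]-[D_\theta,Y].
\end{align*}
Combining these with (\ref{lap}) we obtain the curvature
\begin{equation}\label{curv}
K:=P_\theta-Q_r+[P,Q]=\ii r\big(\Delta D+[X,Y]\big)=\frac{\ii r}2\sum_j(1-h_j)e^{u_j}H_j.
\end{equation}
Since $D_\theta/r=-\sin\theta\,D_{x_1}+\cos\theta\,D_{x_2}$, both $P$ and $Q$ are $C^1$ functions of $(r,\theta)\in[0,1)\times\mathbb R$, and $Q(0,\theta)=0$.

\medskip

\noindent{\bf Step two: integration along rays.}

Let $\Psi(r,\theta)$ solve $\Psi_r=P\Psi$ with $\Psi(0,\theta)=I$. Then $\Psi$ is unitary and $2\pi$-periodic in $\theta$. The matrix $W=\Psi_\theta-Q\Psi$ vanishes at $r=0$ and satisfies $W_r=PW+K\Psi$. As $P^*=-P$, this gives $(\Psi^*W)_r=\Psi^*K\Psi$, and so
\begin{equation}\label{w}
\|W(r,\theta)\|\le\int_0^r\|K(s,\theta)\|\,ds.
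\end{equation}

\medskip

\noindent{\bf Step three: integration along the circle.}

Fix $r$ and let $T(\theta)=\exp\big(\ii r\int_0^\theta D_r(r,t)\,dt\big)$. This matrix is diagonal and unitary, and
$$(T\Psi)_\theta=T(\ii rD_r\Psi+Q\Psi+W)=T(W+\ii rY\Psi). $$
Integrate over $[0,2\pi]$. Since $\Psi(r,2\pi)=\Psi(r,0)$ is unitary,
$$\|T(2\pi)-I\|\le\int_0^{2\pi}\big(\|W\|+r\|Y\|\big)\,d\theta. $$
By (\ref{w}), (\ref{curv}) and the definition of $Y$, this is at most the right hand side of (\ref{key-e}). On the other hand, the divergence theorem and (\ref{lap}) give
$$T(2\pi)=\exp\Big(\ii\int_{B(0,r)}\Delta D\Big)=\exp\big(-\pi\ii\,(\sigma_1(r)H_1+\sigma_2(r)H_2)\big). $$
The first two diagonal entries of this matrix are $e^{-\pi\ii\sigma_1(r)}$ and $e^{-\pi\ii(\sigma_2(r)-\sigma_1(r))}$. Because $|e^{\pi\ii t}-1|\ge2\dist(t,2\mathbb Z)$ for real $t$, both $\sigma_1(r)$ and $\sigma_2(r)$ lie within $\|T(2\pi)-I\|$ of $2\mathbb Z$. This proves (\ref{key-e}). $\Box$

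\begin{rem}
Step one of section three uses no bound on the boundary oscillation, and equicontinuity of $h_i^k$ can replace the $C^1$ bound there. With the single pair $E=e_{12}$, $H=\diag(1,-1)$, the same argument shows that the local mass for (\ref{liou}) is a multiple of $4\pi$, as in \cite{ls}.
\end{rem}

\end{document}
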